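# A short proof of the functorial Dowker theorem by averaging witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the Functorial Dowker Theorem of Chowdhury and Mémoli, for relations between arbitrary sets and for arbitrary morphisms of relations. The homotopy equivalence is given by a one-line formula, and each homotopy consists of two straight-line moves. One observation about the formula yields both invertibility and functoriality. The proof uses no subdivision, auxiliary complex, nerve theorem or fiber theorem. For a network, the formula gives a single map that matches the Dowker source and sink complexes at every resolution.

## 1. Introduction

An asymmetric network gives rise to two filtered simplicial complexes. One records the groups of nodes that share a source, and the other records the groups that share a sink. Chowdhury and Mémoli [CM18] proved that the two filtrations have the same persistence diagrams. They deduced this from a functorial form of a theorem of Dowker [Dow52]. Our aim is to prove that theorem directly from the definition of a geometric realization.

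### 1.1. Contributions and an overview of the proof

Let $R\subseteq X\times Y$ be a relation. Call $y\in Y$ a *witness* of $\sigma\subseteq X$ if $\sigma\times\{y\}\subseteq R$, and call $x\in X$ a *witness* of $\tau\subseteq Y$ if $\{x\}\times\tau\subseteq R$. The nonempty finite subsets of $X$ that have a witness form a simplicial complex $E_R$. Those of $Y$ form a complex $F_R$.

**Theorem 1** (The Functorial Dowker Theorem; Theorem 3, [CM18]). *Let $R\subseteq R'\subseteq X\times Y$ be nonempty relations, with inclusions $\iota_E:E_R\to E_{R'}$ and $\iota_F:F_R\to F_{R'}$. There are homotopy equivalences $\Gamma_R:|F_R|\to|E_R|$ and $\Gamma_{R'}:|F_{R'}|\to|E_{R'}|$ satisfying $|\iota_E|\circ\Gamma_R\simeq\Gamma_{R'}\circ|\iota_F|$.*

The sets $X$ and $Y$ may be infinite. They carry total orders in [CM18], which we will not need.

Our map is defined as follows. Choose a witness $x_\tau$ of each simplex $\tau\in F_R$. Regard a point $q\in|F_R|$ as a finitely supported probability vector on $Y$, and put

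$$q_t:=\{y\in Y: q(y)>t\cdot\max q\},\qquad 0\le t<1.$$

Each $q_t$ is a nonempty subset of the support of $q$, hence a simplex of $F_R$, and $q_t$ shrinks as $t$ grows. Define

$$\Gamma_R(q):=2\int_0^{1/2}x_{q_t}\,dt. \tag{1}$$

The integrand is a step function, so this is a finite convex combination of elements of $X$.

At no extra cost we obtain the wider functoriality established in [Vir19, BS22]. A *morphism* from $R\subseteq X\times Y$ to $R'\subseteq X'\times Y'$ is a pair of functions $\alpha:X\to X'$ and $\beta:Y\to Y'$ with $(\alpha\times\beta)(R)\subseteq R'$. A morphism sends witnesses to witnesses, so it induces simplicial maps $\alpha:E_R\to E_{R'}$ and $\beta:F_R\to F_{R'}$.

**Theorem 2** (Explicit form). *For every relation $R$ and every choice of witnesses, formula (1) defines a homotopy equivalence $\Gamma_R:|F_R|\to|E_R|$. For every morphism $(\alpha,\beta):R\to R'$, and any choices of witnesses for $R$ and $R'$,*

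$$|\alpha|\circ\Gamma_R\simeq\Gamma_{R'}\circ|\beta|.$$

Theorem 1 is the case $\alpha=\mathrm{id}_X$, $\beta=\mathrm{id}_Y$.

The integral stops at $1/2$ so that the remaining levels can be used for a second map $\kappa\simeq\mathrm{id}$, which averages vertices of $q_t$ instead of witnesses. A vertex of a high level belongs to every low level. Therefore every vertex of $\Gamma_R(q)$ is related to every vertex of $\kappa(q)$. The theorem follows from this in a few lines.

**Earlier proofs.** The proof in [CM18] extends Dowker's argument and works in second barycentric subdivisions. Björner [Bjö95] proved the non-functorial statement from the nerve theorem. The table lists these and the later short proofs known to us.

| Proof | Relations covered | Tools |
|---|---|---|
| [CM18] | all | two subdivisions, six contiguity checks |
| [Bjö95] | all (non-functorial) | nerve theorem |
| [BS22] | all | rectangle complex, Quillen's fiber lemma, nerve theorem |
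| [Yoo24], join and product | all | auxiliary complexes, poset fiber lemmas |
| [dS+25] | all | product complex, theorems of Smale and Whitehead |
| [Yoo24], Galois connection | each element has finitely many neighbors | subdivision and its naturality up to homotopy, order homotopy lemma |
| [BG24] | finite | biclique complex, discrete Morse theory |
| [dS26] | finite | generalized carrier lemma, poset fiber theorem |

The short proofs that cover all relations rest on a general theorem for recognizing homotopy equivalences. The Galois connection proof is closest to ours, since it exhibits maps in both directions. However, it sends a simplex to the set of all its witnesses. That set can be infinite and so fail to be a simplex, and the argument does not give Theorem 1 in full. The proof below covers all relations, and its only homotopical tool is the straight-line homotopy.

**Sources of the ingredients.** Choosing a vertex and a witness for each simplex is Dowker's idea; these choices are the maps $\Phi$ and $\Psi$ of [CM18]. Integrating a set function over superlevel sets is the Choquet integral, or Lovász extension [Lov83]. Discarding coordinates below half the maximum is a device of Mather for partitions of unity (see the appendix of [Dol72]). The pairs of points that we call related are the points of the relational product of [Yoo24, dS+25]. What we add is the use of Dowker's two choices on disjoint ranges of levels, and the deduction of the whole theorem from Claim 2 below.

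### 1.2. Organization of the paper

§2 recalls geometric realizations. §3 derives the consequence for networks and proves Theorem 2. §4 contains closing comments. The one standard lemma that we use is proved in Appendix A.

### 1.3. Notation

For a set $V$, we write $\mathbb R^{(V)}$ for the space of finitely supported functions $V\to\mathbb R$, and identify each $v\in V$ with its indicator function. The support of $p$ is $\operatorname{supp}p=\{v:p(v)\ne0\}$. The symbol $\simeq$ denotes homotopy of maps.

## 2. Background on geometric realizations

The realization of a simplicial complex $\Sigma$ with vertices in $V$ is

$$|\Sigma|=\Big\{p\in\mathbb R^{(V)}: p\ge0,\ \sum_v p(v)=1,\ \operatorname{supp}p\in\Sigma\Big\},$$

with the weak topology determined by its closed simplices $|\sigma|$. A simplicial map $\alpha$ extends linearly to a continuous map $|\alpha|$, and $\operatorname{supp}|\alpha|(p)=\alpha(\operatorname{supp}p)$.

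We use three textbook properties of the weak topology [Spa66, §3.1]. For finite complexes they are immediate.

- **(W1)** For finite $W\subseteq V$, the subspace $|\Sigma|\cap\mathbb R^{(W)}$ has the Euclidean topology.
- **(W2)** Every compact subset of $|\Sigma|$ lies in such a subspace.
- **(W3)** A function on $|\Sigma|$ is continuous if it is continuous on each $|\sigma|$. A function on $|\Sigma|\times[0,1]$ is continuous if it is continuous on each $|\sigma|\times[0,1]$.

**Lemma 3** (Straight-line homotopy). *Let $\Sigma,\Xi$ be simplicial complexes, and let $u,v:|\Sigma|\to|\Xi|$ be continuous. If $\operatorname{supp}u(z)\cup\operatorname{supp}v(z)\in\Xi$ for every $z\in|\Sigma|$, then $(1-s)u+sv$ is a homotopy from $u$ to $v$.*

## 3. The Functorial Dowker Theorem and equivalence of filtrations

A *network* is a finite set $X$ with a function $\omega:X\times X\to\mathbb R$. For $\delta\in\mathbb R$, let $R_\delta=\{(x,y):\omega(x,y)\le\delta\}$. The *sink* and *source* complexes of [CM18] are $\mathfrak D^{\rm si}_\delta=E_{R_\delta}$ and $\mathfrak D^{\rm so}_\delta=F_{R_\delta}$. Both lie in the full simplex $\Delta$ on $X$.

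**Corollary 4** (Dowker duality). *There is one map $\Gamma:|\Delta|\to|\Delta|$ that restricts to a homotopy equivalence $|\mathfrak D^{\rm so}_\delta|\to|\mathfrak D^{\rm si}_\delta|$ for every $\delta$. In particular, the source and sink filtrations have the same persistence diagrams in all dimensions.*

*Proof.* For $\tau\in\Delta$, let $x_\tau$ minimize $x\mapsto\max_{y\in\tau}\omega(x,y)$, and define $\Gamma$ by (1). Whenever $\tau$ has a witness for $R_\delta$, the node $x_\tau$ is one. So $\Gamma$ restricts to $\Gamma_{R_\delta}$, which is a homotopy equivalence by Theorem 2. Restrictions of a single map commute with the inclusions, so they induce an isomorphism of persistence vector spaces. ∎

### The proof of the Functorial Dowker Theorem

**Definition.** Points $p\in|E_R|$ and $q\in|F_R|$ are *$R$-related* if $\operatorname{supp}p\times\operatorname{supp}q\subseteq R$. Continuous maps $u:|\Sigma|\to|E_R|$ and $v:|\Sigma|\to|F_R|$ are *$R$-related* if $u(z)$ and $v(z)$ are $R$-related for every $z$.

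*Proof of Theorem 2.* Besides the witness $x_\tau$, choose a vertex $y_\tau\in\tau$ for each $\tau\in F_R$. For $q\in|F_R|$, consider

$$\Gamma_R(q)=2\int_0^{1/2}x_{q_t}\,dt,\qquad \kappa(q):=2\int_{1/2}^{1}y_{q_t}\,dt.$$

We make two claims, which are verified at the end.

**Claim 1.** These formulas define continuous, $R$-related maps $\Gamma_R:|F_R|\to|E_R|$ and $\kappa:|F_R|\to|F_R|$. Moreover $\operatorname{supp}\kappa(q)\subseteq\operatorname{supp}q$, so $\kappa\simeq\mathrm{id}$ by Lemma 3.

**Claim 2.** If $u:|\Sigma|\to|E_R|$ and $v:|\Sigma|\to|F_R|$ are $R$-related, then $u\simeq\Gamma_R\circ v$.

Apply Claim 1 with the roles of $X$ and $Y$ exchanged. This gives $R$-related maps $\eta:|E_R|\to|E_R|$ and $\Lambda:|E_R|\to|F_R|$, the counterparts of $\kappa$ and $\Gamma_R$, with $\eta\simeq\mathrm{id}$. Claim 2 for the pair $(\eta,\Lambda)$, and its counterpart for the pair $(\kappa,\Gamma_R)$, give

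$$\mathrm{id}\simeq\eta\simeq\Gamma_R\circ\Lambda\qquad\text{and}\qquad\mathrm{id}\simeq\kappa\simeq\Lambda\circ\Gamma_R.$$

Thus $\Gamma_R$ is a homotopy equivalence.

Next let $(\alpha,\beta):R\to R'$ be a morphism. Since $\Gamma_R$ and $\kappa$ are $R$-related, the maps $|\alpha|\circ\Gamma_R$ and $|\beta|\circ\kappa$ are $R'$-related. Claim 2 for $R'$ gives

$$|\alpha|\circ\Gamma_R\simeq\Gamma_{R'}\circ|\beta|\circ\kappa\simeq\Gamma_{R'}\circ|\beta|.$$

So the theorem follows from the two claims.

*Proof of Claim 1.* If $0\le s\le\tfrac12\le t<1$, then $y_{q_t}\in q_t\subseteq q_s$, and hence $(x_{q_s},y_{q_t})\in R$. Therefore

$$\operatorname{supp}\Gamma_R(q)\times\operatorname{supp}\kappa(q)\subseteq R.$$

Both supports are finite and nonempty, so each contains a witness of the other. Thus $\Gamma_R(q)\in|E_R|$ and $\kappa(q)\in|F_R|$, and these points are $R$-related. Also $\operatorname{supp}\kappa(q)\subseteq\operatorname{supp}q$, because $y_{q_t}\in q_t\subseteq\operatorname{supp}q$.

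For continuity, fix $\tau\in F_R$. On $|\tau|$ the formulas involve only the finitely many $x_\rho$ and $y_\rho$ with $\rho\subseteq\tau$. By (W1) and (W3), it suffices to show that each coordinate is continuous on $|\tau|$. The vector $\hat q:=q/\max q$ depends continuously on $q\in|\tau|$. For $q,q'\in|\tau|$, we have $q_t=q'_t$ unless $t$ lies between $\hat q(y)$ and $\hat q'(y)$ for some $y\in\tau$. Hence each coordinate of $\Gamma_R(q)-\Gamma_R(q')$ and of $\kappa(q)-\kappa(q')$ has absolute value at most $2\sum_{y\in\tau}|\hat q(y)-\hat q'(y)|$. □

*Proof of Claim 2.* Let $z\in|\Sigma|$, and pick any $y\in\operatorname{supp}\kappa(v(z))$. Since $\Gamma_R$ and $\kappa$ are related, $y$ witnesses $\operatorname{supp}\Gamma_R(v(z))$. Since $y\in\operatorname{supp}v(z)$ and $u,v$ are related, $y$ also witnesses $\operatorname{supp}u(z)$. The union of these two supports is therefore a simplex of $E_R$, and Lemma 3 applies. □

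This completes the proof of Theorem 2, and with it that of Theorem 1. ∎

**Example 5** (Why $\kappa$ is needed). Let $X=Y=\{a,b,c\}$ and $R=\{(x,y):x\ne y\}$. Both complexes are the boundary of a triangle, and the only witness of an edge is the opposite vertex. A map related to the identity would have to send each open edge to the opposite vertex, and no continuous map does this.

The map $\kappa$ makes room for the change of witness by being constant near each vertex. Take $q=\frac45a+\frac15b$ and $x_{\{a\}}=b$. Then $q_t=\{a,b\}$ for $t<\frac14$, and $q_t=\{a\}$ otherwise. So $\Gamma_R(q)=\frac12c+\frac12b$. This point is not related to $q$, but it is related to $\kappa(q)=a$.

**Remark 6** (Agreement with the original map). Write $q\in|F_R|$ as a convex combination, with weights $\lambda_i>0$, of the barycenters of a chain $\tau_0\subset\dots\subset\tau_k$. The equivalence of [CM18] sends $q$ to $\sum_i\lambda_ix_{\tau_i}$. Any $y\in\tau_0$ maximizes $q$, so it lies in every $\tau_i$ and every $q_t$. It therefore witnesses the supports of both $\sum_i\lambda_ix_{\tau_i}$ and $\Gamma_R(q)$. By Lemma 3, the two equivalences are homotopic.

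## 4. Discussion

Invertibility and functoriality are both instances of Claim 2, and that claim characterizes the Dowker equivalence up to homotopy. Indeed, if a continuous map $G:|F_R|\to|E_R|$ satisfies $u\simeq G\circ v$ for all related $u$ and $v$, then $\Gamma_R\simeq G\circ\kappa\simeq G$.

The intricacy of the arguments in [Dow52, CM18] has been attributed to mapping one Dowker complex directly to the other, rather than passing through a third space [dS+25, §1.2]. The proof above shows that the direct route is short once the maps are no longer required to be simplicial.

## Appendix A. Proofs

*Proof of Lemma 3.* By hypothesis, $H(z,s):=(1-s)u(z)+sv(z)$ lies in $|\Xi|$. Fix $\sigma\in\Sigma$. By (W2), the compact set $u(|\sigma|)\cup v(|\sigma|)$ lies in $\mathbb R^{(W)}$ for some finite $W$. On $|\sigma|\times[0,1]$, the map $H$ is then continuous into the Euclidean space $\mathbb R^{(W)}$, and hence into $|\Xi|$ by (W1). By (W3), $H$ is continuous. ∎
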